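\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ho}{\mathcal H_\omega}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Kcc}{\mathcal K_\chi}
\newcommand{\Mc}{\mathcal M^2_\chi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}

\title{Weighted $\vep$-geodesics, convexity of the extended K-energy
and the weak Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berman, Darvas and Lu proved that the twisted K-energy of a compact K\"ahler
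manifold has an explicit greatest lower semicontinuous extension to $\Ec^p$,
which is convex along finite energy geodesics. They deduced that the weak Calabi
flow either diverges in $d_2$ or converges in $d_1$ to a minimizer. We give a
short proof of these results that does not use the Berman--Berndtsson convexity
theorem, and recovers it. The main observation is that, after a bounded weight is
inserted in Chen's $\vep$-geodesic equation, two integrations by parts show that
the K-energy is convex along the smooth solutions up to an error $O(\vep)$.
\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let
\[
\Ho=\{u\in C^\infty(X):\ \omega_u:=\omega+\ddbar u>0\}
\]
be its space of K\"ahler potentials. We write $V=\int_X\omega^n$ and
$\MA(u)=V^{-1}\omega_u^n$. Constant scalar curvature metrics are the critical
points of Mabuchi's K-energy $\Kc:\Ho\to\mathbb R$, whose downward gradient flow
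is the Calabi flow. To study either by variational methods, one completes $\Ho$
with respect to the $L^p$ Finsler metric $d_p$, $p\geq1$. By \cite{da2} the
completion is the finite energy class $\Ec^p$ of \cite{gz}, and any two of its
points are joined by a distinguished \emph{finite energy geodesic}.

As in \cite{bdl}, we allow a twisting current
\begin{equation}\label{eq:chi}
\chi=\beta+\ddbar f\geq0,\qquad f\in\mathrm{PSH}(X,\beta),\quad
e^{-f}\in L^1(X,\omega^n),
\end{equation}
where $\beta$ is a smooth closed real $(1,1)$-form. With
$\mu=V^{-1}e^{-f}\omega^n$, the twisted K-energy is
\begin{equation}\label{eq:K}
\Kcc(u)=\Ent(\mu,\MA(u))+\bar S_\chi\AM(u)-n\AM_{\Ric\omega-\beta}(u)
-\frac1V\int_Xf\omega^n .
\end{equation}
The terms are defined in Section \ref{sec:K}. For $\beta=0$, $f=0$ this is the
Chen--Tian formula for $\Kc$.

\paragraph{The theorems of Berman--Darvas--Lu.} The purpose of this paper is to
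give a simpler proof of the two main results of \cite{bdl}. The first concerns
the extension of the K-energy.

\begin{theorem}[{\cite[Theorem 1.2]{bdl}}]\label{thm:A}
Let $\chi$ be as in \eqref{eq:chi}. Formula \eqref{eq:K} defines a functional
$\Kcc:\Ec^1\to(-\infty,\infty]$. For every $p\geq1$, its restriction to $\Ec^p$
is the greatest $d_p$-lsc extension of $\Kcc|_{\Ho}$, and it is convex along the
finite energy geodesics of $\Ec^p$.
\end{theorem}

Since $(\Ec^2,d_2)$ is a CAT(0) space, Theorem \ref{thm:A} provides a gradient
flow $t\mapsto c_t$ of $\Kcc$ from any $c_0\in\Ec^2$. This is the \emph{weak
twisted Calabi flow}, introduced for $\chi=0$ by Streets \cite{st1,st2}. Let
$\Mc$ be the set of minimizers of $\Kcc$ on $\Ec^2$.

\begin{theorem}[{\cite[Theorem 1.5]{bdl}}]\label{thm:B}
For $\chi$ as in \eqref{eq:chi}, the following are equivalent.
\begin{itemize}\setlength{\itemsep}{1pt}
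\item[(i)] $\Mc\neq\emptyset$.
\item[(ii)] Every trajectory $t\mapsto c_t$ of the flow $d_1$-converges to some
$c_\infty\in\Mc$, and $\Ent(\mu,\MA(c_t))\to\Ent(\mu,\MA(c_\infty))$.
\item[(iii)] Every trajectory is $d_2$-bounded.
\item[(iv)] Some trajectory is $d_2$-bounded along some sequence $t_j\to\infty$.
\end{itemize}
\end{theorem}

\paragraph{Convexity from weighted $\vep$-geodesics.} The deepest ingredient of
the proof in \cite{bdl} is the convexity of $\Kc$ along the $C^{1,\bar1}$ geodesic
joining two points of $\Ho$. This was conjectured by Chen and proved by
Berman--Berndtsson \cite{bb}, using the plurisubharmonic variation of local Bergman
kernels, their asymptotics for non-smooth weights, and a truncation of the entropy
(see also \cite{bb2}). Chen--Li--P\u aun \cite{clp} gave another proof, based on
fibrewise Monge--Amp\`ere equations, P\u aun's positivity theorem for relative
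adjoint classes, and Banach--Saks averaging.

We return instead to the computation with which Chen treated the case
$c_1(X)\leq0$ \cite{ch1,ch2}. For a smooth path in $\Ho$, put
$\rho(v)=\ddot v-|\partial\dot v|^2_{\omega_v}$. Along Chen's $\vep$-geodesics,
defined by $\rho(v)\,\omega_v^n=\vep\,\omega^n$, one has
\[
\frac{d^2}{dt^2}\Kc(v_t)\geq\vep\bar S
-\frac{\vep}{V}\int_X\tr_{\omega_{v_t}}(\Ric\omega)\,\omega^n .
\]
The last term is harmless if $\Ric\omega\leq0$. In general it is hard to control,
as $\omega_{v_t}$ may degenerate when $\vep\to0$. Our remedy is to fix $\lambda>0$
with $\Ric\omega\leq\lambda\omega$ and to solve a second Dirichlet problem, with
the same endpoints:
\begin{equation}\label{eq:weighted}
\rho(\varphi)\,\omega_\varphi^n=\vep\,e^{-\lambda v}\omega^n .
\end{equation}
The volume form on the right has Ricci form at most $\lambda\omega_v$. Hence the
troublesome trace is replaced by the constant $n\lambda$ plus a multiple of
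$\Delta(v-\varphi)$, and the latter can be integrated by parts. The result is
\[
\Kcc(\varphi_t)\leq(1-t)\Kcc(\varphi_0)+t\Kcc(\varphi_1)+C\vep
\]
(Proposition \ref{prop:chord}). Only smooth potentials are differentiated, so a
singular $\chi$ needs no separate treatment.

The weight $e^{-\lambda v}$ itself is not new: it is the level at which the
entropy is truncated in \cite{bb} and \cite[Section 5]{clp}. The latter paper
proves almost convexity of the truncated functional along $\vep$-geodesics, and
expresses the hope that these paths could yield a proof of convexity; see
\cite{li} for a discussion of the obstacles. What appears to be new is to put the
weight in the equation and leave the functional unchanged.

\paragraph{Approximation and the flow.} The other ingredient of Theorem
\ref{thm:A} is $d_p$-approximation by smooth potentials with convergent entropy.
In \cite{bdl} this takes three successive approximations, involving degenerate
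Monge--Amp\`ere equations and Ko{\l}odziej's estimates. We use one smooth
Aubin--Yau equation, of the type studied by Berman \cite{be}. Darvas--Zhang
\cite{dz1,dz2} have used this equation to regularize the entropy, and they deduce
the approximation theorem for $p=1$ and $f=0$ in \cite{dz2}. We observe that the
comparison principle gives the entropy bound and the $d_p$-convergence at the same
time, for all $p$ and $f$.

Our proof of Theorem \ref{thm:B} is a shortened form of the one in \cite{bdl}. We
keep their idea of using the convexity of $d_1$-balls. In place of weak
$d_2$-convergence and Ba\v c\'ak's theorem \cite{ba}, we apply Opial's argument
\cite{op}, which underlies that theorem, directly to $d_1$-cluster points.

\paragraph{Organization of the paper.} Section \ref{sec:prelim} states the results
that we take from the literature; no result of \cite{bdl}, \cite{bb} or \cite{clp}
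is assumed. The approximation theorem is proved in Section \ref{sec:approx},
Theorem \ref{thm:A} in Section \ref{sec:convex}, and Theorem \ref{thm:B} in
Section \ref{sec:flow}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The twisted K-energy}\label{sec:K}

For a closed real $(1,1)$-form or current $\gamma$ and $u\in\Ho$, set
\[
\AM(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j},\qquad
\AM_\gamma(u)=\frac1{nV}\sum_{j=0}^{n-1}\int_Xu\,\gamma\wedge\omega_u^j
\wedge\omega^{n-1-j}.
\]
Let $\bar S_\chi=nV^{-1}\int_X(\Ric\omega-\beta)\wedge\omega^{n-1}$ and
$\bar S=\bar S_0$. The functional $\Kcc$ is unchanged if a constant is added to
$u$ or to $f$, so we assume that $\mu$ is a probability measure.

The entropy of a probability measure $\nu$ is
$\Ent(\mu,\nu)=\int_X\log(d\nu/d\mu)\,d\nu$ if $\nu\ll\mu$, and $+\infty$
otherwise. It is nonnegative, and lsc in $\nu$ for weak convergence. By Jensen's
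inequality, if it is finite and $g$ is a Borel function bounded above, then
\begin{equation}\label{eq:jensen}
\int_Xg\,d\nu\leq\Ent(\mu,\nu)+\log\int_Xe^g\,d\mu .
\end{equation}

On a K\"ahler manifold with form $\alpha$ we use the scalar curvature
$S=\tr_\alpha\Ric\alpha$ and the Laplacian $\Delta=\tr_\alpha\ddbar$. Along a
smooth path $t\mapsto\varphi_t$ in $\Ho$, with $\rho=\rho(\varphi)$, Mabuchi's
second variation formula \cite{mab} (see also \cite{ch1}) reads
\begin{equation}\label{eq:mabuchi}
\frac{d^2}{dt^2}\Kc(\varphi_t)=\int_X\Big(|\bar\partial\nabla^{1,0}
\dot\varphi_t|^2-\rho\,(S_{\omega_{\varphi_t}}-\bar S)\Big)\MA(\varphi_t).
\end{equation}

\subsection{The spaces $(\Ec^p,d_p)$}

The class $\Ec^p$ consists of the $\omega$-psh functions $u$ whose non-pluripolar
measure $\MA(u)$ has mass one and satisfies $\int_X|u|^p\MA(u)<\infty$. We use the
following standard facts.

\begin{itemize}\setlength{\itemsep}{2pt}
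\item[(F1)] \cite{gz,begz,bk} Each $u\in\Ec^1$ is a decreasing limit of elements
of $\Ho$. For smooth $\gamma$, the formulas for $\AM$ and $\AM_\gamma$, read with
non-pluripolar products, define finite functionals on $\Ec^1$ that are continuous
along decreasing sequences. The functional $\AM$ is increasing, and so is
$\AM_\gamma$ if $\gamma\geq0$. For $u,v\in\Ec^1$ we have
$\AM(v)-\AM(u)\leq\int_X(v-u)\MA(u)$, and the comparison principle
\[
\int_{\{u<v\}}\MA(v)\leq\int_{\{u<v\}}\MA(u).
\]

\item[(F2)] \cite{da2} The space $(\Ec^p,d_p)$ is the completion of $(\Ho,d_p)$.
We have $d_1\leq d_p$, $|\sup_Xu|\leq C(1+d_1(0,u))$, and
\begin{equation}\label{eq:dp}
d_p(u,v)^p\leq C_p\int_X|u-v|^p\,\big(\MA(u)+\MA(v)\big).
\end{equation}
If $d_1(u_j,u)\to0$, then $u_j\to u$ in $L^1(X,\omega^n)$ and $\MA(u_j)\to\MA(u)$
weakly. For $u,v\in\Ec^1$, the largest $\omega$-psh function $P(u,v)$ below $u$
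and $v$ lies in $\Ec^1$, and
\begin{equation}\label{eq:d1}
d_1(u,v)=\AM(u)+\AM(v)-2\AM(P(u,v)).
\end{equation}
In particular $|\AM(u)-\AM(v)|\leq d_1(u,v)$.

\item[(F3)] \cite{da1,da2} The finite energy geodesic $[0,1]\ni t\mapsto u_t$
joining $u_0,u_1\in\Ec^p$ is the decreasing limit of Chen's weak geodesics joining
smooth decreasing approximants of the endpoints. It lies in $\Ec^p$, does not
depend on $p$, and depends monotonically on $u_0$ and $u_1$. The function
$t\mapsto\AM(u_t)$ is affine. Constant paths and affinely reparametrized
subsegments are finite energy geodesics. The space $(\Ec^2,d_2)$ is CAT(0), and
its geodesics are the finite energy geodesics.
\end{itemize}

We need two simple consequences. The first is \cite[Proposition 4.4]{bdl} (see
also \cite{dr}). The second, with its proof, comes from
\cite[Proposition 5.1]{bdl}.

\begin{lemma}\label{lem:AM}
For smooth $\gamma$, the functional $\AM_\gamma$ is $d_1$-continuous on $\Ec^1$
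and bounded on $d_1$-bounded sets.
\end{lemma}

\begin{proof}
If $d_1(u_j,u)\to0$, then $\mathrm{usc}(\sup_{l\geq j}u_l)$ lies above $u_j$ and
decreases to $u$. So by (F1), $\AM_\gamma$ is usc whenever $\gamma\geq0$. On the
other hand, the definitions and (F1) give
\[
n\AM_\omega(u)-n\AM(u)=\AM(u)-\int_Xu\MA(u)
=\sup_{v\in\Ho}\Big(\AM(v)-\int_Xv\MA(u)\Big),
\]
where the supremum is approached as $v\searrow u$. The right side is a supremum of
$d_1$-continuous functions of $u$, so $\AM_\omega$ is lsc. Now choose $C>0$ with
$-C\omega\leq\gamma\leq C\omega$. Both functionals
$\pm\AM_\gamma=C\AM_\omega-\AM_{C\omega\mp\gamma}$ are lsc, so $\AM_\gamma$ is
continuous.

For $u\leq0$ we have $|\AM_\gamma(u)|\leq C|\AM_\omega(u)|\leq2C|\AM(u)|$. This
gives the last claim, since $\sup_Xu$ and $\AM(u)$ are bounded on $d_1$-bounded
sets.
\end{proof}

\begin{lemma}\label{lem:d1}
Any two finite energy geodesics in $\Ec^1$ satisfy
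\[
d_1(u_t,v_t)\leq(1-t)\,d_1(u_0,v_0)+t\,d_1(u_1,v_1).
\]
\end{lemma}

\begin{proof}
Let $w_t$ be the finite energy geodesic from $P(u_0,v_0)$ to $P(u_1,v_1)$. By (F3)
we have $w_t\leq P(u_t,v_t)$, so \eqref{eq:d1} gives
$d_1(u_t,v_t)\leq\AM(u_t)+\AM(v_t)-2\AM(w_t)$. The right side is affine in $t$,
and equality holds at $t=0,1$.
\end{proof}

\subsection{Two smooth Monge--Amp\`ere equations}

By the theorem of Aubin and Yau \cite{au,yau}, for every $k>0$ and every smooth
positive volume form $\sigma$ there is a unique $\varphi\in\Ho$ with
$\MA(\varphi)=e^{k\varphi}\sigma$. By the maximum principle, $\varphi$ decreases
when $\sigma$ increases.

Next, let $A=\{0\leq\mathrm{Re}\,z\leq1/2\}/i\mathbb Z$ and $t=z+\bar z$. We
regard a smooth path $[0,1]\ni t\mapsto\varphi_t\in\Ho$ as a function on the
complex manifold with boundary $Y=A\times X$. There we set
$\Omega_\varphi=\pi_X^*\omega+\ddbar\varphi$. Then
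\begin{equation}\label{eq:Omega}
\Omega_\varphi^{n+1}=(n+1)\,\rho(\varphi)\,\omega_{\varphi_t}^n\wedge
i\,dz\wedge d\bar z,
\end{equation}
and $\Omega_\varphi$ is a K\"ahler form exactly when $\rho(\varphi)>0$.

\begin{theorem}[\cite{ch1,bl}]\label{thm:dirichlet}
Let $u_0,u_1\in\Ho$. For each smooth function $F>0$ on $[0,1]\times X$ there is a
unique smooth path $\varphi$ in $\Ho$ from $u_0$ to $u_1$ such that
$\rho(\varphi)\,\omega_\varphi^n=F\omega^n$. The solution decreases when $F$
increases. The solutions $v^\vep$ for constant $F=\vep$ converge uniformly, as
$\vep\to0$, to the weak geodesic joining $u_0$ and $u_1$.
\end{theorem}

By \eqref{eq:Omega}, this is the nondegenerate Dirichlet problem for the
Monge--Amp\`ere equation on $Y$. It has a unique smooth solution as soon as it has
a smooth subsolution (see also \cite[Theorem 12]{pss}), and
$(1-t)u_0+tu_1-Ct(1-t)$ is one for large $C$. Uniqueness makes the solution
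independent of $\mathrm{Im}\,z$, and monotonicity in $F$ is the maximum principle.

\subsection{Compactness and gradient flows}

The next two results are needed only for Theorem \ref{thm:B}. By the openness
theorem \cite{bern}, condition \eqref{eq:chi} implies that
$e^{-f}\in L^q(X,\omega^n)$ for some $q>1$. Hence \cite[Theorem 2.17]{bbegz}
applies to $\mu$. Its strong topology is the $d_1$-topology by \cite{da2}, so it
reads as follows.

\begin{theorem}\label{thm:compact}
A sequence in $\Ec^1$ along which $|\sup_Xu|$ and $\Ent(\mu,\MA(u))$ are bounded
has a $d_1$-convergent subsequence.
\end{theorem}

\begin{theorem}[\cite{may}, {\cite[Theorem 4.0.4]{ags}}]\label{thm:mayer}
Let $(M,d)$ be a complete CAT(0) space, and let $G:M\to(-\infty,\infty]$ be lsc,
geodesically convex and finite on a dense set. Then the gradient flow
$[0,\infty)\ni t\mapsto c_t$ of $G$ exists from every $c_0\in M$. The function
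$G(c_t)$ is nonincreasing, and it is finite for $t>0$. For all $v\in M$ and
$0\leq s<t$,
\begin{equation}\label{eq:evi}
d(c_t,v)^2-d(c_s,v)^2\leq2(t-s)\big(G(v)-G(c_t)\big).
\end{equation}
\end{theorem}

Here \eqref{eq:evi} is the evolution variational inequality, integrated using the
monotonicity of $G(c_t)$.

\section{Smooth approximation with convergent entropy}\label{sec:approx}

The following is \cite[Theorem 1.3]{bdl}. In this section $f$ need not be
quasi-psh.

\begin{theorem}\label{thm:approx}
Let $f$ be usc on $X$, with $\mu=V^{-1}e^{-f}\omega^n$ a probability measure. For
every $u\in\Ec^p$, $p\geq1$, there are $\varphi_k\in\Ho$ such that
$d_p(\varphi_k,u)\to0$ and $\Ent(\mu,\MA(\varphi_k))\to\Ent(\mu,\MA(u))$.
\end{theorem}

\begin{proof}
Put $\nu=\MA(u)$. The entropy is lsc along $d_p$-convergent sequences by (F2). So
we may assume that $\Ent(\mu,\nu)<\infty$, and we only need to bound the upper
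limit of the entropies.

\medskip\noindent{\bf Step 1: construction.}
Choose $v_k\in\Ho$ decreasing to $u$, with $\int_X(v_k-u)\,d\nu\leq k^{-2}$. Choose
smooth functions $f_l\searrow f$, so that $\mu_l:=V^{-1}e^{-f_l}\omega^n$ increases
to $\mu$. Let $\varphi_{k,l}\in\Ho$ solve
\begin{equation}\label{eq:AY}
\MA(\varphi_{k,l})=e^{k(\varphi_{k,l}-v_k)}\mu_l .
\end{equation}
As $l\to\infty$, the functions $\varphi_{k,l}$ decrease to a limit $\psi_k$. We
have $\int_Xe^{k(\psi_k-v_k)}d\mu_l\leq1$ for all $l$, hence
$\int_Xe^{k(\psi_k-v_k)}d\mu\leq1$. By \eqref{eq:jensen},
$k\int_X(\psi_k-v_k)\,d\nu\leq\Ent(\mu,\nu)$. By monotone convergence we can
choose $l=l(k)$ so that $\varphi_k:=\varphi_{k,l(k)}$ satisfies
$k\int_X(\varphi_k-v_k)\,d\nu\leq\Ent(\mu,\nu)+1/k$.

Write $\nu_k=\MA(\varphi_k)$ and $g_k=\varphi_k-u$. Since $u\leq v_k$ and
$\mu_l\leq\mu$, we have arranged that
\begin{equation}\label{eq:two}
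\nu_k\leq e^{kg_k}\mu,\qquad k\int_Xg_k\,d\nu\leq\Ent(\mu,\nu)+\frac2k .
\end{equation}

\noindent{\bf Step 2: the entropy.}
The comparison principle for $u+s$ and $\varphi_k$ says that
$\nu_k(g_k>s)\leq\nu(g_k>s)$ for all $s\in\mathbb R$. Both measures have mass one,
so
\begin{equation}\label{eq:dom}
\int_Xh(g_k)\,d\nu_k\leq\int_Xh(g_k)\,d\nu
\end{equation}
for every nondecreasing $h$ for which the integrals exist. Taking $h(s)=s$ and
using \eqref{eq:two}, we get
\[
\Ent(\mu,\nu_k)\leq k\int_Xg_k\,d\nu_k\leq k\int_Xg_k\,d\nu
\leq\Ent(\mu,\nu)+\frac2k .
\]

\noindent{\bf Step 3: the distance.}
Write $s_\pm=\max(\pm s,0)$. Applying \eqref{eq:dom} to $h(s)=s_+^p$ and to
$h(s)=-s_-^p$ gives
\[
\int_X|g_k|^p\,(d\nu_k+d\nu)\leq
2\int_X(g_k)_-^p\,d\nu_k+2\int_X(g_k)_+^p\,d\nu .
\]
By \eqref{eq:dp}, it suffices to show that both integrals on the right tend to
zero. By \eqref{eq:two}, the first is at most
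$\sup_{s\geq0}s^pe^{-ks}=O(k^{-p})$.

For the second, \eqref{eq:AY} gives
\[
k\int_X(\varphi_k-v_k)_+\,d\mu_1\leq\int_Xe^{k(\varphi_k-v_k)}d\mu_1\leq1.
\]
As $v_k\to u$ in $L^1(X,\omega^n)$, it follows that $(g_k)_+\to0$ in
$L^1(X,\omega^n)$. Since $\nu\ll\omega^n$, we also have $(g_k)_+\to0$ in
$\nu$-measure. Moreover, $\int_X\varphi_k\,\omega^n$ is bounded above, so the
$\omega$-psh functions $\varphi_k$ have a common upper bound $C$. Thus
$(g_k)_+\leq(C-u)_+\in L^p(\nu)$, and dominated convergence finishes the proof.
\end{proof}

\section{Convexity of the extended twisted K-energy}\label{sec:convex}

From now on $\chi$ satisfies \eqref{eq:chi}.

\subsection{The K-energy along weighted $\vep$-geodesics}

We first record the twisted form of \eqref{eq:mabuchi}.

\begin{lemma}\label{lem:second}
If $t\mapsto\varphi_t$ is a smooth path in $\Ho$ with $\rho=\rho(\varphi)\geq0$,
then
\[
\frac{d^2}{dt^2}\Kcc(\varphi_t)\geq
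\int_X\rho\,(\bar S_\chi-S_{\omega_{\varphi_t}})\MA(\varphi_t).
\]
\end{lemma}

\begin{proof}
For $u\in\Ho$, integration by parts gives
$n\AM_\chi(u)=n\AM_\beta(u)+V^{-1}\int_Xf(\omega_u^n-\omega^n)$. Hence
$\Kcc=\Kc+(\bar S_\chi-\bar S)\AM+n\AM_\chi$ on $\Ho$. Along the path, the first
derivatives of $\AM$ and $\AM_\chi$ are $\int_X\dot\varphi\MA(\varphi)$ and
$V^{-1}\int_X\dot\varphi\,\chi\wedge\omega_\varphi^{n-1}$. Differentiating again,
we find $\frac{d^2}{dt^2}\AM(\varphi_t)=\int_X\rho\MA(\varphi_t)$ and
\[
\frac{d^2}{dt^2}\AM_\chi(\varphi_t)=\frac1V\int_X\chi\wedge
\Big(\ddot\varphi\,\omega_\varphi^{n-1}-(n-1)\,i\partial\dot\varphi\wedge
\bar\partial\dot\varphi\wedge\omega_\varphi^{n-2}\Big).
\]
In a unitary frame one sees that the smooth form in brackets is at least
$\rho\,\omega_\varphi^{n-1}\geq0$. As $\chi$ is a positive current, the integral
is nonnegative. Now add these formulas to \eqref{eq:mabuchi}.
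\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:chord}
Let $u_0,u_1\in\Ho$. For small $\vep>0$ there are smooth paths $\varphi^\vep$ in
$\Ho$ from $u_0$ to $u_1$ that converge uniformly to the weak geodesic as
$\vep\to0$ and satisfy
\[
\Kcc(\varphi^\vep_t)\leq(1-t)\Kcc(u_0)+t\Kcc(u_1)+C\vep,\qquad t\in[0,1],
\]
with $C$ independent of $\vep$.
\end{proposition}

\begin{proof}
After subtracting a common constant, we may assume $u_0,u_1\leq0$. Fix $\lambda>0$
with $\Ric\omega\leq\lambda\omega$.

\medskip\noindent{\bf Step 1: the paths.}
The paths $v^\vep$ of Theorem \ref{thm:dirichlet} are convex in $t$ and decrease
as $\vep$ increases. Hence $-M\leq v^\vep\leq0$ for all $\vep\leq1$, where
$M=-\min v^1$. Let $B=e^{\lambda M}$, fix $\vep\leq1/B$, and write $v=v^\vep$.

Let $\varphi=\varphi^\vep$ be the solution of \eqref{eq:weighted} from $u_0$ to
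$u_1$, given by Theorem \ref{thm:dirichlet} with $F=\vep e^{-\lambda v}$. Put
$\rho=\rho(\varphi)>0$. Since $\vep\leq F\leq B\vep$, we have
\begin{equation}\label{eq:sandwich}
v^{B\vep}\leq\varphi\leq v^\vep,\qquad\int_X\rho\MA(\varphi_t)\leq B\vep .
\end{equation}
So $\varphi^\vep$ converges uniformly to the weak geodesic. The function
$w=v-\varphi$ satisfies $0\leq w\leq M$ and vanishes on $\partial Y$.

\medskip\noindent{\bf Step 2: integration by parts on $X$.}
Fix $t$, and take norms and Laplacians with respect to $\omega_{\varphi_t}$.
Applying $\ddbar\log$ on $X$ to \eqref{eq:weighted}, we get
\begin{align*}
\Ric\omega_{\varphi_t}&=\Ric\omega+\lambda\,\ddbar v_t+\ddbar\log\rho\\
&\leq\lambda\omega_{v_t}+\ddbar\log\rho
=\lambda\omega_{\varphi_t}+\ddbar(\log\rho+\lambda w_t).
\end{align*}
Thus $S_{\omega_{\varphi_t}}\leq n\lambda+\Delta(\log\rho+\lambda w_t)$. Multiply
by $\rho$, integrate by parts and complete the square:
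\begin{align*}
\int_X\rho\,S_{\omega_{\varphi_t}}\MA(\varphi_t)
&\leq\int_X\Big(n\lambda\rho-\frac{|\partial\rho|^2}{\rho}
-\lambda\,\mathrm{Re}\langle\partial\rho,\partial w_t\rangle\Big)\MA(\varphi_t)\\
&\leq\int_X\Big(n\lambda+\frac{\lambda^2}4|\partial w_t|^2\Big)\rho\MA(\varphi_t).
\end{align*}
By Lemma \ref{lem:second} and \eqref{eq:sandwich}, it follows that
$\frac{d^2}{dt^2}\Kcc(\varphi_t)\geq-h(t)$, where
\[
h(t)=(n\lambda+|\bar S_\chi|)B\vep
+\frac{\lambda^2}4\int_X|\partial w_t|^2\rho\MA(\varphi_t)\geq0 .
\]

\noindent{\bf Step 3: integration by parts on $Y$.}
Both $\Omega:=\Omega_\varphi$ and $\Omega_v$ are K\"ahler forms on $Y$, so
\[
\Delta_\Omega w=\tr_\Omega\Omega_v-(n+1)\geq-(n+1).
\]
Since $0\leq w\leq M$ and $w|_{\partial Y}=0$, this gives
\[
\int_Y|\partial w|_\Omega^2\,\Omega^{n+1}=-\int_Yw\,\Delta_\Omega w\;\Omega^{n+1}
\leq(n+1)M\int_Y\Omega^{n+1}.
\]
The restriction of $\Omega$ to a fibre $\{z\}\times X$ is $\omega_{\varphi_t}$,
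and restricting a covector to a subspace does not increase its norm. Hence
$|\partial w_t|^2\leq|\partial w|^2_\Omega$. By \eqref{eq:Omega} and
\eqref{eq:sandwich}, we obtain
\[
\int_0^1\!\!\int_X|\partial w_t|^2\rho\MA(\varphi_t)\,dt
\leq(n+1)M\int_0^1\!\!\int_X\rho\MA(\varphi_t)\,dt\leq(n+1)MB\vep .
\]
Therefore $\int_0^1h\,dt\leq C\vep$. The Green function
$\Gamma(t,s)=\min(s,t)(1-\max(s,t))$ of the interval takes values in $[0,1]$, so
\[
\Kcc(\varphi_t)-(1-t)\Kcc(u_0)-t\Kcc(u_1)
=-\int_0^1\Gamma(t,s)\,\frac{d^2}{ds^2}\Kcc(\varphi_s)\,ds\leq C\vep .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

By (F2) and Lemma \ref{lem:AM}, the energy terms in \eqref{eq:K} are finite and
$d_1$-continuous on $\Ec^1$, while the entropy is nonnegative and $d_1$-lsc. So
$\Kcc:\Ec^1\to(-\infty,\infty]$ is $d_1$-lsc, and its restriction to $\Ec^p$ is
$d_p$-lsc.

By Theorem \ref{thm:approx}, every $u\in\Ec^p$ is the $d_p$-limit of a sequence
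$u^k\in\Ho$ with $\Kcc(u^k)\to\Kcc(u)$. Any $d_p$-lsc extension $G$ of
$\Kcc|_{\Ho}$ then satisfies $G(u)\leq\lim_k\Kcc(u^k)=\Kcc(u)$. Hence $\Kcc$ is
the greatest one.

Subsegments of finite energy geodesics are finite energy geodesics. So convexity
will follow once we show, for every finite energy geodesic in $\Ec^1$, that
\begin{equation}\label{eq:chord}
\Kcc(u_t)\leq(1-t)\Kcc(u_0)+t\Kcc(u_1),\qquad0<t<1 .
\end{equation}
Suppose first that $u_0,u_1\in\Ho$. Uniform convergence implies $d_1$-convergence
by \eqref{eq:dp}, so \eqref{eq:chord} follows from Proposition \ref{prop:chord}
and lower semicontinuity.

In general, for $i=0,1$ choose $u_i^k\in\Ho$ with $d_1(u_i^k,u_i)\to0$ and
$\Kcc(u_i^k)\to\Kcc(u_i)$. The geodesics $t\mapsto u^k_t$ joining these points
satisfy \eqref{eq:chord}, and $d_1(u_t^k,u_t)\to0$ by Lemma \ref{lem:d1}. Lower
semicontinuity now gives \eqref{eq:chord} for $t\mapsto u_t$. \qed

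\medskip
For $\chi=0$ and $u_0,u_1\in\Ho$, the convexity just proved is the
Berman--Berndtsson theorem on weak geodesics.

\section{Large time behaviour of the weak twisted Calabi flow}\label{sec:flow}

By Theorem \ref{thm:A} and (F3), Theorem \ref{thm:mayer} applies to $\Kcc$ on
$(\Ec^2,d_2)$, and it defines the weak twisted Calabi flow. To show that a
trajectory has at most one $d_1$-cluster point, we use the following version of
Opial's property (compare \cite[Theorem 5.3]{bdl}).

\begin{lemma}\label{lem:opial}
Let $\{x_j\}\subset\Ec^2$ be $d_2$-bounded, and suppose that $d_1(x_j,x)\to0$ for
some $x\in\Ec^1$. Then $x\in\Ec^2$, and $x$ is the unique minimizer on $\Ec^2$ of
\[
r(y)=\limsup_jd_2(x_j,y)^2.
\]
\end{lemma}

\begin{proof}
The function $r$ is finite and continuous. The CAT(0) inequality at the midpoint
of $y$ and $y'$ gives
\[
\tfrac14d_2(y,y')^2\leq\tfrac12r(y)+\tfrac12r(y')-\inf r .
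\]
So minimizing sequences are Cauchy, and $r$ has a unique minimizer $z\in\Ec^2$.

For $\delta>0$, the set $D=\{y\in\Ec^2:d_1(y,x)\leq\delta\}$ is $d_2$-closed and
contains $x_j$ for large $j$. It is convex by Lemma \ref{lem:d1}, applied with the
constant geodesic at $x$. The nearest point projection $\Pi$ onto $D$ is therefore
$1$-Lipschitz \cite[Proposition II.2.4]{bh}, and it fixes $x_j$ for large $j$.
Thus $r(\Pi z)\leq r(z)$, so $z=\Pi z\in D$. As $\delta$ is arbitrary, $z=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $t\mapsto c_t$ be a trajectory. Taking $s=0$ in \eqref{eq:evi} gives
$\Kcc(c_t)\leq\Kcc(v)+d_2(c_0,v)^2/(2t)$ for all $v\in\Ec^2$. Hence $\Kcc(c_t)$
decreases to $\inf_{\Ec^2}\Kcc$.

Suppose that $t_j\to\infty$ and that $\{c_{t_j}\}$ is $d_2$-bounded. By (F2) and
Lemma \ref{lem:AM}, both $\sup_Xc_{t_j}$ and the energy terms of $\Kcc(c_{t_j})$
are bounded. Hence the entropies are bounded for large $j$. By Theorem
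\ref{thm:compact}, a subsequence $d_1$-converges. Its limit lies in $\Ec^2$ by
Lemma \ref{lem:opial}, and it lies in $\Mc$ by lower semicontinuity. This proves
(iv)$\Rightarrow$(i).

Assume (i). For each $v\in\Mc$, \eqref{eq:evi} shows that $d_2(c_t,v)$ is
nonincreasing. This proves (iii), and it shows that
$\ell(v)=\lim_{t\to\infty}d_2(c_t,v)^2$ exists. By the previous paragraph, every
sequence $c_{t_j}$ with $t_j\to\infty$ has a $d_1$-cluster point, and all such
points lie in $\Mc$. If $x\neq y$ were two of them, Lemma \ref{lem:opial} would
give both $\ell(x)<\ell(y)$ and $\ell(y)<\ell(x)$. So $c_t$ $d_1$-converges to
some $c_\infty\in\Mc$. Since $\Kcc(c_t)\to\Kcc(c_\infty)$ and the energy terms are
$d_1$-continuous, the entropies converge too. This proves (ii).

The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are immediate.
\end{proof}

\begin{thebibliography}{BBEGZ}\small\setlength{\itemsep}{0pt}

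\bibitem[AGS]{ags} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in
metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser,
2008.

\bibitem[Au]{au} T. Aubin, \'Equations du type Monge--Amp\`ere sur les
vari\'et\'es k\"ahl\'eriennes compactes, Bull. Sci. Math. 102 (1978).

\bibitem[Ba]{ba} M. Ba\v c\'ak, The proximal point algorithm in metric spaces,
Israel J. Math. 194 (2013).

\bibitem[Be]{be} R. J. Berman, From Monge--Amp\`ere equations to envelopes and
geodesic rays in the zero temperature limit, Math. Z. 291 (2019).

\bibitem[BB1]{bb} R. J. Berman, B. Berndtsson, Convexity of the K-energy on the
space of K\"ahler metrics and uniqueness of extremal metrics, J. Amer. Math. Soc.
30 (2017).

\bibitem[BB2]{bb2} R. J. Berman, B. Berndtsson, Convexity of the K-energy and
uniqueness of extremal metrics -- an expository introduction, arXiv:2511.03544.

\bibitem[BBEGZ]{bbegz} R. J. Berman, S. Boucksom, P. Eyssidieux, V. Guedj,
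A. Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano
varieties, J. Reine Angew. Math. 751 (2019).

\bibitem[BDL]{bdl} R. J. Berman, T. Darvas, C. H. Lu, Convexity of the extended
K-energy and the large time behavior of the weak Calabi flow, Geom. Topol. 21
(2017). Numbering follows the arXiv version.

\bibitem[Bn]{bern} B. Berndtsson, The openness conjecture and complex
Brunn--Minkowski inequalities, in \emph{Complex geometry and dynamics}, Abel Symp.
10, Springer, 2015.

\bibitem[Bl]{bl} Z. B{\l}ocki, On geodesics in the space of K\"ahler metrics, in
\emph{Advances in geometric analysis}, Adv. Lect. Math. 21, International Press,
2012.

\bibitem[BK]{bk} Z. B{\l}ocki, S. Ko{\l}odziej, On regularization of
plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[BEGZ]{begz} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi,
Monge--Amp\`ere equations in big cohomology classes, Acta Math. 205 (2010).

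\bibitem[BH]{bh} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem[Ch1]{ch1} X. X. Chen, The space of K\"ahler metrics, J. Differential
Geom. 56 (2000).

\bibitem[Ch2]{ch2} X. X. Chen, On the lower bound of the Mabuchi energy and its
application, Int. Math. Res. Not. (2000), no. 12.

\bibitem[CLP]{clp} X. X. Chen, L. Li, M. P\u aun, Approximation of weak geodesics
and subharmonicity of Mabuchi energy, Ann. Fac. Sci. Toulouse Math. 25 (2016);
arXiv:1409.7896.

\bibitem[Da1]{da1} T. Darvas, The Mabuchi completion of the space of K\"ahler
potentials, Amer. J. Math. 139 (2017).

\bibitem[Da2]{da2} T. Darvas, The Mabuchi geometry of finite energy classes, Adv.
Math. 285 (2015).

\bibitem[DR]{dr} T. Darvas, Y. A. Rubinstein, Tian's properness conjectures and
Finsler geometry of the space of K\"ahler metrics, J. Amer. Math. Soc. 30 (2017).

\bibitem[DZ1]{dz1} T. Darvas, K. Zhang, A YTD correspondence for constant scalar
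curvature metrics, arXiv:2509.15173.

\bibitem[DZ2]{dz2} T. Darvas, K. Zhang, Understanding entropy using Aubin--Yau
deformations, arXiv:2610.21198.

\bibitem[GZ]{gz} V. Guedj, A. Zeriahi, The weighted Monge--Amp\`ere energy of
quasiplurisubharmonic functions, J. Funct. Anal. 250 (2007).

\bibitem[Li]{li} L. Li, Approximation of weak geodesics and subharmonicity of
Mabuchi energy, II: $\vep$-geodesics, arXiv:2102.05277.

\bibitem[Mab]{mab} T. Mabuchi, Some symplectic geometry on compact K\"ahler
manifolds I, Osaka J. Math. 24 (1987).

\bibitem[May]{may} U. F. Mayer, Gradient flows on nonpositively curved metric
spaces and harmonic maps, Comm. Anal. Geom. 6 (1998).

\bibitem[Op]{op} Z. Opial, Weak convergence of the sequence of successive
approximations for nonexpansive mappings, Bull. Amer. Math. Soc. 73 (1967).

\bibitem[PSS]{pss} D. H. Phong, J. Song, J. Sturm, Complex Monge--Amp\`ere
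equations, Surv. Differ. Geom. 17 (2012); arXiv:1209.2203.

\bibitem[St1]{st1} J. Streets, Long time existence of minimizing movement
solutions of Calabi flow, Adv. Math. 259 (2014).

\bibitem[St2]{st2} J. Streets, The consistency and convergence of K-energy
minimizing movements, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Y]{yau} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge--Amp\`ere equation I, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}
\end{document}
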